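\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\done}{\hfill $\Box$ }
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sv}[1]{\langle #1\rangle}
\newcommand{\lJ}{\mathsf{J}}
\newcommand{\lK}{\mathsf{K}}
\newcommand{\lZ}{\mathsf{Z}}

\begin{document}

\title{A Conjecture about Monomial Negabent Functions with Niho Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2016, Wu, Li, Zhang and Liu conjectured that only two classes of nonlinear monomial functions over $\F_{2^{2m}}$ with a Niho exponent are negabent: the quadratic class of Sarkar, and the cubic class of Zhou and Qu. They checked this by computer for $m\leq 7$.

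In this paper, we prove the conjecture for every $m$. We show that: 1) every monomial negabent function over $\F_{2^{2m}}$ satisfies a system of equations which can be read from the binary expansions of the multiples of its exponent; 2) for a Niho exponent of binary weight at least four, no nonzero coefficient satisfies this system. The proof needs no computer calculation.
\end{abstract}

{\bf Key Words. }Negabent function, Niho exponent, nega-Hadamard transform, Stickelberger's theorem, binary weight.

%===========================================================================
\section{Introduction}\label{sec_intro}

Boolean functions with a flat spectrum are used in cryptography, coding theory and quantum information. The best known ones are the bent functions of Rothaus \cite{Rothaus76}. Riera and Parker considered flatness under other unitary transforms \cite{RP06}, and the nega-Hadamard transform leads to negabent functions. These functions have been studied for their relation to bent functions \cite{PP07,SPP08,SPT13}, and they are closely connected with planar functions in characteristic two \cite{Zhou13,ZQ17}.

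Let $Tr_1^n$ denote the absolute trace of $\F_{2^n}$. Fix a self-dual basis $\xi_1,\ldots,\xi_n$ of $\F_{2^n}$ over $\F_2$, and let $w_H(x)$ be the number of nonzero coordinates of $x$ in this basis. With $\ii=\sqrt{-1}$, the nega-Hadamard transform of $f:\F_{2^n}\to\F_2$ is
$$\mathcal{N}_f(\lambda)=\sum_{x\in\F_{2^n}}\ii^{w_H(x)}(-1)^{f(x)+Tr_1^n(\lambda x)},\qquad \lambda\in\F_{2^n}.$$
We call $f$ negabent if $|\mathcal{N}_f(\lambda)|=2^{n/2}$ for all $\lambda$. Equivalently, $f(x)+f(x+u)+Tr_1^n(ux)$ is balanced for every $u\neq0$ \cite{Sarkar12}, so the choice of the self-dual basis does not matter.

Let $n=2m$. An exponent $d=r(2^m-1)+1$ is called a Niho exponent \cite{Niho72}. The values $r=0,1$ give linear functions $Tr_1^n(\alpha x^d)$, which are always negabent. The values $r$ and $1-r$ modulo $2^m+1$ give the same family of functions, so it is enough to consider $2\leq r\leq 2^{m-1}+1$. In this range, two classes of negabent functions $Tr_1^n(\alpha x^d)$ with $\alpha\neq0$ are known:
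\begin{itemize}
  \item[1)] $r=2^{m-1}+1$ and $\alpha+\alpha^{2^m}\neq1$ \cite{Sarkar14};
  \item[2)] $r=2^{m-2}+1$ with $m\geq3$ odd, and $\alpha=1$ \cite{ZQ17}.
\end{itemize}

In 2012, Sarkar began the study of negabent functions in trace form and characterized the quadratic monomials \cite{Sarkar12}. He later raised the question of monomials of higher degree \cite{Sarkar14}, and Zhou and Qu found the cubic class above \cite{ZQ17}. In 2016, Wu, Li, Zhang and Liu proved that the coefficient in the cubic class cannot be changed, and they conjectured that the list is complete \cite{WLZL16}. They verified this with Magma for $n\leq14$. To our knowledge, the conjecture has remained open for all larger $n$.

In 2008, Langevin and Leander studied monomial bent functions by expanding the Walsh transform in Gauss sums and keeping the terms of lowest $2$-adic valuation \cite{LL08}. These terms form a polynomial in $\lambda$ which has to be constant, an observation also used by Hu {\em et al.} \cite{HWXL21}. In 2026, Xie, Ouyang and Zhang used isolated terms of lowest valuation to classify the binomials $x^{d_1}+x^{d_2}$ with the maximal number of bent components \cite{XOZ26}. We use the same kind of expansion, together with carry sequences as in the work of Hollmann and Xiang \cite{HX01}. For the nega-Hadamard transform, many terms share the lowest valuation, and most of our work is to show that they cannot cancel.

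In this paper, we settle the conjecture of Wu {\em et al.} There are two main results.
\begin{enumerate}
  \item[1)] For an arbitrary exponent $d$, we derive equations for the coefficient of a negabent function $Tr_1^n(\alpha x^d)$ (Theorem \ref{thm_key}). For a Niho exponent, they imply a lower bound on binary weights which does not involve $\alpha$ (Theorem \ref{thm_bound}).
  \item[2)] We prove that the two classes above are the only ones, for every $m$ (Theorem \ref{thm_main}). Most Niho exponents violate the lower bound. For the remaining ones, we compute enough equations explicitly to reach a contradiction.
\end{enumerate}

Section \ref{sec_pre} fixes the notation and states the results that we quote. Section \ref{sec_cond} contains the necessary conditions, and Section \ref{sec_conj} contains the proof of the conjecture. A short summary is given in Section \ref{sec_con}.

%===========================================================================
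\section{Preliminaries}\label{sec_pre}

\subsection{Negabent Monomials with Niho Exponents}

Throughout the paper, $m\geq2$, $n=2m$, $q=2^m$ and $N=2^n-1$. We write $\bar x=x^q$ for $x\in\F_{2^n}$, and $f(x)=Tr_1^n(\alpha x^d)$ with $\alpha\in\F_{2^n}^*$ and $d\geq1$.

\begin{theorem}[\cite{Sarkar14,WLZL16,ZQ17}]\label{thm_known}
Let $d=r(q-1)+1$.

1) If $r=2^{m-1}+1$, then $f$ is negabent if and only if $\alpha+\bar\alpha\neq1$.

2) If $m\geq3$ is odd and $r=2^{m-2}+1$, then $f$ is negabent if and only if $\alpha=1$.
\end{theorem}

These are Theorems 8 and 7 of \cite{WLZL16}. The second one is stated there for the exponent $q+3$, which is congruent to $4qd$ modulo $N$.

\begin{conjecture}[\cite{WLZL16}]\label{conj}
Let $d=r(q-1)+1$ with $2\leq r\leq 2^{m-1}+1$. Then $f$ is negabent only in the cases given by Theorem \ref{thm_known}.
\end{conjecture}

\subsection{Gauss Sums and Stickelberger's Theorem}

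For $0\leq k\leq N$, let $\wt(k)$ be the number of ones in the binary expansion of $k$. In particular, $\wt(N)=n$. For a positive integer $k$, let $[k]$ be its residue modulo $N$ in $\{1,\ldots,N\}$.

Let $\mathcal{O}$ be the ring of integers of the unramified extension of $\mathbb{Q}_2$ of degree $n$. Then $R=\mathcal{O}[\ii]$ is a discrete valuation ring with uniformizer $\pi=\ii-1$ and residue field $\F_{2^n}$, and $2\equiv\pi^2\pmod{\pi^3}$. Let $\omega:\F_{2^n}\to\mathcal{O}$ be the Teichm\"uller map, with the convention $\omega(0)^0=1$, and let $\psi(x)=(-1)^{Tr_1^n(x)}$.

Stickelberger's theorem \cite{Lang78} states that for $0<j<N$ the Gauss sum $g_j=\sum_{x\neq0}\psi(x)\omega(x)^{-j}$ is congruent to $2^{\wt(j)}$ modulo $2^{\wt(j)+1}$. Put $B_0=1$, $B_N=-2^n/N$, and $B_j=g_j/N$ for $0<j<N$. By Fourier inversion, for all $x\in\F_{2^n}$,
\begin{equation}\label{eq_psi}
\psi(x)=\sum_{j=0}^{N}B_j\,\omega(x)^j,\qquad B_j\equiv\pi^{2\wt(j)}\pmod{\pi^{2\wt(j)+1}}.
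\end{equation}

\subsection{Binary Expansions and Carries}

We need the following form of the modular add-with-carry algorithm (see \cite{HX01}).

\begin{lemma}\label{lem_carry}
Let $u_0,\ldots,u_{t-1}$ be nonnegative integers, not all zero. Let $z$ be the residue of $\sum u_p2^p$ modulo $2^t-1$ in $\{1,\ldots,2^t-1\}$, and let $z_0,\ldots,z_{t-1}$ be its bits. Then there are integers $\gamma_p\geq0$ with
$$u_p+\gamma_p=z_p+2\gamma_{p+1},\qquad p\in\Z/t\Z.$$
We have $\sum\gamma_p=\sum u_p-\wt(z)$, and this number is zero if and only if all $u_p\leq1$.
\end{lemma}
{\bf Proof. }Take $u_p$ copies of $2^p$ for each $p$. Replace two copies of $2^p$ by one copy of $2^{p+1}$, with exponents modulo $t$, as long as this is possible. The process ends with the binary expansion of $z$. Let $\gamma_{p+1}$ be the number of replacements made at $p$. \done

\medskip
We group the $n$ bits of an integer $0\leq k\leq N$ into $m$ {\em positions}. Position $p\in\Z/m\Z$ consists of the bits $p$ and $p+m$, and $k_p\in\{0,1,2\}$ denotes their sum. We say that $k$ is {\em empty}, {\em single} or {\em double} at $p$ if $k_p=0$, $1$ or $2$, respectively. Let $E(k)$ and $D(k)$ be the sets of empty and double positions.

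For $0\leq p<m$, give bit $p$ the value $2^p$ and bit $p+m$ the value $-2^p$. Let $\sv{k}$ be the total value of the ones of $k$. Then
$$k\equiv\sum_{p=0}^{m-1}k_p2^p\pmod{q-1},\qquad k\equiv\sv{k}\pmod{q+1}.$$
Since $q-1$ and $q+1$ are coprime, a congruence modulo $N$ can be checked modulo each of them. We will often use the fact that every odd integer of absolute value less than $2^t$ has a unique expression $\sum_{p=0}^{t-1}\pm2^p$.

%===========================================================================
\section{Necessary Conditions for Negabent Monomials}\label{sec_cond}

We begin with an analogue of (\ref{eq_psi}) for $\ii^{w_H(x)}$. Congruences of this kind are known for $p$-adic Gauss sums \cite{Blache05}. The case that we need has a short direct proof.

\begin{lemma}\label{lem_iota}
There are $A_0,\ldots,A_N\in R$ such that for all $x\in\F_{2^n}$,
$$\ii^{w_H(x)}=\sum_{k=0}^NA_k\,\omega(x)^k,\qquad A_k\equiv\pi^{\wt(k)}\pmod{\pi^{\wt(k)+1}}.$$
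\end{lemma}
{\bf Proof. }The coordinates of $x$ are $Tr_1^n(\xi_tx)$. By (\ref{eq_psi}),
$$\ii^{w_H(x)}=\prod_{t=1}^n\Big(1+\pi\,\frac{1-\psi(\xi_tx)}{2}\Big)=\prod_{t=1}^n\Big(1-\sum_{j=1}^N\frac{\pi B_j}{2}\,\omega(\xi_t)^j\omega(x)^j\Big).$$
Multiply out and put $A_0=1$. A choice of exponents $j_1,\ldots,j_n$, not all zero, contributes to $A_k$ with $k=[\sum j_t]$. The valuation of this contribution is
$$\sum_{j_t\neq0}(2\wt(j_t)-1)\geq\sum_t\wt(j_t)\geq\wt(k).$$
By Lemma \ref{lem_carry}, equality holds exactly when the nonzero $j_t$ are distinct powers of two.

Let $M=(\xi_t^{2^s})_{s,t}$, and let $M_k$ consist of the rows $s$ for which bit $s$ of $k$ is one. Permanents and determinants agree in characteristic two. Hence the residue of $A_k/\pi^{\wt(k)}$ is the sum of the maximal minors of $M_k$. By the Cauchy--Binet formula, the square of this sum is $\det(M_kM_k^T)$. Self-duality gives $M^TM=I$. Thus $MM^T=I$, and the sum equals $1$. \done

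\medskip
For $0\leq l\leq N$, let $\mathcal{P}_l$ be the set of pairs $(k,j)$ with $0\leq k,j\leq N$ such that $k+dj+l$ is a positive multiple of $N$. The {\em cost} of a pair is $\wt(k)+2\wt(j)$.

\begin{theorem}\label{thm_key}
Suppose that $f$ is negabent and that every pair in $\mathcal{P}_l$ has cost at least $\mu$, where $0\leq\mu<n$ and $\mu+2\wt(l)\leq n$. Then the sum of $\alpha^j$ over the pairs $(k,j)\in\mathcal{P}_l$ of cost $\mu$ is zero.
\end{theorem}
{\bf Proof. }For an integer $e\geq0$, the sum $\sum_x\omega(x)^e$ is $2^n$ if $e=0$, is $N$ if $e$ is a positive multiple of $N$, and is zero otherwise. By (\ref{eq_psi}) and Lemma \ref{lem_iota},
$$\mathcal{N}_f(\lambda)=2^n+N\sum_{l=0}^NB_lS_l\,\omega(\lambda)^l,\qquad S_l=\sum_{(k,j)\in\mathcal{P}_l}A_kB_j\,\omega(\alpha)^j.$$
A Gaussian integer of absolute value $2^m$ is $2^m$ times a power of $\ii$. Hence $\mathcal{N}_f(\lambda)\equiv2^m\pmod{\pi^{n+1}}$ for all $\lambda$. The Vandermonde matrix $(\omega(\lambda)^l)_{\lambda,l}$ is invertible over $R$, so we may compare coefficients. We get $\pi^n\mid S_0$, and $\pi^{n+1}\mid B_lS_l$ for $l>0$.

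Under our assumptions, this gives $\pi^{\mu+1}\mid S_l$. On the other hand, the residue of $S_l/\pi^\mu$ is the sum in the statement. \done

\begin{definition}
A pair in $\mathcal{P}_0$ is called a solution, and its level is $\wt(k)+2\wt(j)-m$. The smallest level is denoted by $a$, and a solution of level $a$ is called minimal. A minimal solution is called extremal if $|D(k)|$ is as large as possible among the minimal solutions. This largest value is denoted by $\delta$.
\end{definition}

The only solution with $j=0$ is $(N,0)$, and its level is $m$. For a polynomial $\Phi\in\F_2[y_0,\ldots,y_{n-1}]$, let $\Phi(k)$ be its value at the bits of $k$.

\begin{corollary}\label{cor_poly}
Suppose that $f$ is negabent and $a<m$. If $\deg\Phi\leq m-a$, then
$$\sum_{(k,j)\ \mathrm{minimal}}\Phi(k)\,\alpha^j=0.$$
In particular, $\Phi(k)=1$ cannot hold for exactly one minimal solution.
\end{corollary}
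{\bf Proof. }We may assume that $\Phi$ is the product of the variables indexed by the ones of some $l$ with $\wt(l)\leq m-a$. For $l=0$, apply Theorem \ref{thm_key} with $\mu=m+a$.

Let $l>0$ and $(k',j)\in\mathcal{P}_l$. Then $([k'+l],j)$ is a solution. By Lemma \ref{lem_carry}, the cost of $(k',j)$ is at least $\mu=m+a-\wt(l)$. Equality holds exactly when $k'$ and $l$ have no common one and $(k'+l,j)$ is minimal. So the pairs of cost $\mu$ correspond to the minimal solutions with $\Phi(k)=1$, and Theorem \ref{thm_key} applies. \done

\medskip
In the rest of this section, we assume that $d\equiv1\pmod{q-1}$ and $a<m$. A solution then satisfies $k+j\equiv0\pmod{q-1}$. By Lemma \ref{lem_carry}, it has carries $\gamma_p\geq0$ with
\begin{equation}\label{eq_carry}
k_p+j_p+\gamma_p=1+2\gamma_{p+1},\qquad p\in\Z/m\Z.
\end{equation}
We call $j_p+\gamma_p$ the {\em load} of $p$, and we say that $p$ is {\em loaded} if its load is positive. The level is the sum of all loads. If $p\in D(k)$, then $\gamma_{p+1}\geq1$. Hence every minimal solution satisfies
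\begin{equation}\label{eq_dw}
|D(k)|+\wt(j)\leq a.
\end{equation}

\begin{lemma}\label{lem_struct}
Let $(k,j)$ be a minimal solution.

1) All $j_p\leq1$, and the sequence $(k_p)$ determines the sequence $(j_p)$.

2) If $(k,j)$ is extremal, then no other minimal solution has the same $k$.
\end{lemma}
{\bf Proof. }1) We have $d(q+1)\equiv q+1\pmod N$. If $j_p=2$, then
$$\big([k+(q+1)2^p],\ j-(q+1)2^p\big)$$
is a solution of smaller level. So all $j_p\leq1$. Since $j\neq0$, the integer $\sum j_p2^p$ lies in $\{1,\ldots,q-1\}$. It is congruent to $-\sum k_p2^p$ modulo $q-1$, and this determines it.

2) Suppose that $(k,j')$ is minimal and $j'\neq j$. Let $u$ consist of the ones of $j$ which are not ones of $j'$. By 1), $u\neq0$ and $j'\equiv j-u+qu\pmod N$. From $dj\equiv dj'$ we get $du\equiv0\pmod{q+1}$.

Let $v$ be double at the positions $p-1$ with $u_p=1$, and empty elsewhere. Then $v\equiv du$ modulo both $q-1$ and $q+1$, and $\wt(v)=2\wt(u)$. Hence $([k+v],j-u)$ is a solution of level at most $a$. Its level must be $a$, so $k$ and $v$ have no common one. Then $k+v$ has more double positions than $k$, which is impossible. \done

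\begin{lemma}\label{lem_isolate}
Suppose that $f$ is negabent. Let $(k,j)$ be extremal, and let $E_0\subseteq E(k)$. Assume that every extremal solution $(k',j')$ with $D(k')=D(k)$ and $E(k')\supseteq E_0$ has $E(k')=E(k)$. Then
$$2\delta+|E_0|+\wt(j)>m-a.$$
\end{lemma}
{\bf Proof. }Let $\mathcal{X}$ be the set of extremal solutions with the same double and empty positions as $k$. By Lemma \ref{lem_struct}, $|\mathcal{X}|\leq2^{\wt(j)}$, and the members of $\mathcal{X}$ have different first entries.

As long as more than one member remains, choose a bit at which the first entries disagree, and keep the smaller of the two parts. This gives a product $\Phi_0$ of at most $\wt(j)$ factors $y_s$ or $1+y_s$ which is $1$ on exactly one member of $\mathcal{X}$. Put
$$\Phi=\Phi_0\prod_{p\in D(k)}y_py_{p+m}\prod_{p\in E_0}(1+y_p+y_{p+m}).$$
Let $(k',j')$ be minimal with $\Phi(k')=1$. Then $D(k')\supseteq D(k)$, so $(k',j')$ is extremal and $D(k')=D(k)$. The last product now gives $E(k')\supseteq E_0$, so $(k',j')\in\mathcal{X}$. Thus $\Phi$ is $1$ on exactly one minimal solution. By Corollary \ref{cor_poly}, $\deg\Phi>m-a$. \done

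\begin{theorem}\label{thm_bound}
Let $d\equiv1\pmod{q-1}$ and $a<m$. If $f$ is negabent, then $\delta\geq1$ and $3a\geq m+2$.
\end{theorem}
{\bf Proof. }Suppose that $\delta=0$, and consider any minimal solution. Since $a<m$, some $\gamma_p$ is zero. Since $k_p+j_p\leq2$ everywhere, (\ref{eq_carry}) shows that all carries are zero. So $\wt(j)=a$ and $\wt(k)=m-a$ for every minimal solution. Fix one of them, and let $\Phi$ be the product of the variables indexed by the ones of $k$. By Lemma \ref{lem_struct}, $\Phi$ is $1$ on exactly one minimal solution. This contradicts Corollary \ref{cor_poly}. Hence $\delta\geq1$.

Choose an extremal solution $(k,j)$ with $|E(k)|$ as large as possible, and put $w=\wt(j)$. Since $\wt(k)=m+\delta-|E(k)|$, we have
\begin{equation}\label{eq_E}
|E(k)|=2w+\delta-a.
\end{equation}
Therefore $2\delta+|E(k)|+w=3(\delta+w)-a$. By (\ref{eq_dw}), two cases can occur.

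1) $\delta+w<a$. Lemma \ref{lem_isolate} with $E_0=E(k)$ gives $2a-3>m-a$.

2) $\delta+w=a$. Here $\gamma_{p+1}=1$ for $p\in D(k)$, and all other carries vanish. Since $1\leq\delta<m$, we can choose $p\notin D(k)$ with $p-1\in D(k)$. Then $p\in E(k)$ by (\ref{eq_carry}). Put $E_0=E(k)\setminus\{p\}$.

Let $(k',j')$ be extremal with $D(k')=D(k)$ and $E(k')\supseteq E_0$. Formula (\ref{eq_E}) holds for $(k',j')$ as well, so $|E(k')|$ and $|E(k)|$ have the same parity. By the choice of $k$, they are equal, and $\wt(j')=w$. The argument just given then shows that $p\in E(k')$, so $E(k')=E(k)$. Lemma \ref{lem_isolate} gives $2a-1>m-a$.

In both cases, $3a\geq m+2$. \done

%===========================================================================
\section{The Conjecture of Wu {\em et al.}}\label{sec_conj}

In the lemmas of this section, $d=r(q-1)+1$ with $2\leq r\leq2^{m-1}$. Then $d\equiv q+2-2r\pmod{q+1}$, and $q+2-2r$ is an even number between $2$ and $q-2$. Write
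$$q+2-2r=2^b\kappa\quad(\kappa\mbox{ odd}),\qquad c=m-b,\qquad\theta=\kappa/2^c.$$
Thus $b,c\geq1$, $0<\theta<1$, and $d\equiv q\theta\pmod{q+1}$. We have $c=1$ if and only if $r=2^{m-2}+1$.

Consider the integer which is empty at $0,\ldots,b-2$, double at $b-1$, and single at $b,\ldots,m-1$ with value $2^b\kappa$. It is congruent to $d$ modulo $q-1$ and $q+1$, so it equals $d$. Hence $\wt(d)=c+2$. Each cyclic shift of $d$ occupies an {\em arc} of $c+1$ consecutive positions, and it is double only at the first of them.

\begin{lemma}\label{lem_arcs}
1) Every solution has level at least $m-c\,\wt(j)$. Equality holds if and only if $k$ and the shifts $[2^sd]$, where $s$ runs over the ones of $j$, partition the $n$ bits.

2) Let $m=h(c+1)+\rho$ with $0\leq\rho\leq c$. Then there is a solution of level $h+\rho$ with $|D(k)|=\rho$. In particular, $a\leq h+\rho\leq b<m$.
\end{lemma}
{\bf Proof. }1) The sum of $k$ and these shifts is a positive multiple of $N$. By Lemma \ref{lem_carry}, $\wt(k)+(c+2)\wt(j)\geq n$, with equality exactly for a partition.

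2) Take $j=\sum_{t=0}^{h-1}2^{t(c+1)}$ and $k=N-[dj]$. The $h$ arcs are disjoint, and $k$ is double exactly at the $\rho$ remaining positions. By 1), the level is $m-ch=h+\rho$. This is at most $b$ because $h\geq1$. \done

\medskip
To construct further solutions, we use words of length $b$ in three letters $\lK,\lJ,\lZ$. Start from $x=0$ and read the word from left to right. The letters act by
$$\lK:\ x\mapsto2x\pm1,\qquad\lJ:\ x\mapsto2x\pm\theta,\qquad\lZ:\ x\mapsto2x.$$
A word is {\em good} if its last letter is $\lJ$ and the signs can be chosen so that $|x|<1$ at the end.

\begin{lemma}\label{lem_word}
If a good word has $t$ letters different from $\lK$, then $a\leq t$.
\end{lemma}
{\bf Proof. }Assign the letters to the positions $b-1,\ldots,0$, in this order, and let $\varepsilon_p$ be the chosen signs. The final value is $x=u+\theta v$, where $u$ and $v$ are the sums of $\varepsilon_p2^p$ over the letters $\lK$ and $\lJ$, respectively. Since $v$ is odd, $2^cx$ is an odd integer of absolute value less than $2^c$.

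Let $j$ be single at the positions of $\lJ$ and empty elsewhere, with $\sv{j}=v$. Let $k'$ be single at the positions of $\lK$ and at $b,\ldots,m-1$, and empty elsewhere, with $\sv{k'}=-u-2^b(2^cx)$. Put $k=[k'+\sum(q+1)2^{p-1}]$, where $p$ runs over the positions of $\lZ$.

Then $k+dj$ is congruent to $\sum_{p=0}^{m-1}2^p$ modulo $q-1$, and to $-u-qx+q\theta v=-(q+1)u$ modulo $q+1$. So $(k,j)$ is a solution. Its cost is at most $c+(b-t)+2t=m+t$. \done

\begin{lemma}\label{lem_short}
If $c=1$ and $m$ is even, or if $2\leq c<b$, then $f$ is not negabent.
\end{lemma}
{\bf Proof. }Assume that $f$ is negabent, and write $m=h(c+1)+\rho$ as in Lemma \ref{lem_arcs}. We distinguish three cases.

1) $c=1$ and $m$ is even. Here $a\leq m/2$, and a minimal solution has $\wt(j)\geq m-a\geq a$. By (\ref{eq_dw}), $\delta=0$. This contradicts Theorem \ref{thm_bound}.

2) $c\geq2$ and $\rho=c$. Consider the word $(\lJ\lK^c)^{h-1}\lJ\lK^{c-1}\lJ$, whose length is $h(c+1)=b$. Each block $\lJ\lK^c$ can lead from $0$ to $\kappa-\kappa=0$. One of the numbers $(\kappa\pm1)/2$ is odd and less than $2^{c-1}$, so $\lJ\lK^{c-1}$ can lead from $0$ to $\pm1/2$. The last letter then gives $|x|=1-\theta$. Hence $3a\leq3(h+1)\leq(c+1)(h+1)=m+1$, contrary to Theorem \ref{thm_bound}.

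3) $c\geq2$ and $\rho\leq c-1$. Since $m\geq2c+1$, we have $h\geq2$. If $a<h+\rho$, then
$$m+1-3a\geq h(c-2)-2\rho+4>0,$$
contrary to Theorem \ref{thm_bound}. So $a=h+\rho=m-ch$, and $\delta\geq\rho$ by Lemma \ref{lem_arcs}.

An extremal solution has $\wt(j)\leq h$ by (\ref{eq_dw}), and $\wt(j)\geq h$ by Lemma \ref{lem_arcs}. Therefore $\wt(j)=h$, $\delta=\rho$, and equality holds in Lemma \ref{lem_arcs}.1). The $h$ arcs cover the $h(c+1)$ positions outside $D(k)$, so they are disjoint. By Theorem \ref{thm_bound}, $D(k)$ is not empty. Hence it determines the arcs, and also $E(k)$, which is the set of their first positions.

We may thus apply Lemma \ref{lem_isolate} with $E_0=\emptyset$. It gives $2\rho+h>ch$. This is impossible, because $2\rho\leq2(c-1)\leq h(c-1)$. \done

\medskip
If $c\geq2b-1$, then $3a\leq3b\leq m+1$, and Theorem \ref{thm_bound} applies. So the range $b\leq c\leq2b-2$ remains. We divide it according to the size of $\theta$.

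\begin{lemma}\label{lem_greedy}
If $b\geq3$ and $\theta\geq2^{1-b}$, then $a\leq\lfloor b/2\rfloor+1$.
\end{lemma}
{\bf Proof. }We follow $y=|x|$. With suitable signs, $\lK$ sends $y$ to $|2y-1|$, and $\lJ$ sends $y$ to $2y+\theta$ or $|2y-\theta|$. It suffices to choose the first $b-1$ letters so that they end with $y<(1+\theta)/2$ and at most $\lfloor b/2\rfloor$ of them differ from $\lK$. A final letter $\lJ$ then makes the word good.

1) $\theta\geq1/2$. Use $\lK$ whenever $y>(1-\theta)/4$. Otherwise use $\lJ$ to move to $\theta-2y\geq1/4$. Both moves preserve $y<(1+\theta)/2$. No two letters $\lJ$ are adjacent, so their number is at most $\lfloor b/2\rfloor$.

2) $\theta<1/2$. We first observe that if $y\leq3/4$ and $2^ty\geq1/2$ with $t\geq1$, then a nonempty run of at most $t$ letters $\lK$ leads from $y$ into $[0,1/2]$. Indeed, one letter suffices if $y\geq1/4$. If $y<1/4$, the run passes through $1-2y,1-4y,\ldots$, and we stop at the first term which is at most $1/2$.

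Let $s$ be the least integer with $2^s\theta\geq1/2$, so that $1\leq s\leq b-2$. Begin with $\lJ\lK^s$, which leads into $[0,1/2]$. Whenever $y\leq1/2$ and $t\geq1$ of the first $b-1$ letters remain, continue as follows.

(1) If $2^ty\geq1/2$, append a run of letters $\lK$ as above.

(2) If $2^ty<1/2$ and $t>s$, use $\lJ$ to move to $\theta+2y\leq3/4$. Then append a nonempty run of at most $s$ letters $\lK$ as above.

(3) If $2^ty<1/2$ and $t\leq s$, append $\lZ^t$.

The process ends with $y\leq1/2$. Each $\lJ$ is followed by at least one $\lK$, the first $\lJ$ is followed by $s$ of them, and there are at most $s$ letters $\lZ$. So the number of letters $\lJ$ and $\lZ$ exceeds the number of letters $\lK$ by at most one. Hence it is at most $\lfloor b/2\rfloor$. \done

\begin{lemma}\label{lem_large}
If $b\leq c\leq2b-2$ and $\theta>2^{-b}$, then $f$ is not negabent.
\end{lemma}
{\bf Proof. }In the first two cases below, we show that $3a\leq m+1$, so that Theorem \ref{thm_bound} applies.

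1) $b\geq3$ and $\theta\geq2^{1-b}$. By Lemma \ref{lem_greedy}, $3a\leq3\lfloor b/2\rfloor+3\leq2b+1\leq m+1$.

2) $b\geq3$ and $\theta<2^{1-b}$. Since $\kappa>2^{c-b}$, we have $2^b\theta\geq1+2^{b-c}$. For $1\leq t\leq b-2$, the word $\lJ^t\lK^{b-1-t}\lJ$ can end at
$$x=\theta v-2,\qquad v=2^b-2^{b-t}+1.$$
As $\theta v<2$, this word is good whenever $\theta v>1$.

(1) If $c\leq2b-3$, take $t=c-b+1$. Then $\theta v>(1+2^{1-t})(1-2^{-t})\geq1$, and $3a\leq3(c-b+2)\leq m+1$.

(2) If $c=2b-2$ and $b\geq4$, take $t=b-2$. Then $\theta v\geq(1+4\cdot2^{-b})(1-3\cdot2^{-b})>1$, and $3a\leq3(b-1)\leq m+1$.

(3) If $b=3$ and $c=4$, then $m=7$, $\kappa=3$, and $d\equiv24\pmod{129}$. Take $j=9$. Let $k$ be empty at $0,3$ and single elsewhere, with $\sv{k}=-2-4+16-32+64=42$. Since $42+24\cdot9=2\cdot129$, this is a solution. Its level is $2$.

3) $b=2$. Here $m=4$, $\kappa=3$, and $d\equiv12\pmod{17}$. By Lemma \ref{lem_arcs} and (\ref{eq_dw}), $a=2$. Let $l$ be single at $2,3$ and empty at $0,1$, with $\sv{l}=4$. We count the minimal solutions for which $k$ contains both ones of $l$.

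If $\wt(j)=2$, then $k=l$, and $j$ is single at $0,1$. But $4+12\sv{j}\not\equiv0\pmod{17}$ for $\sv{j}\in\{\pm1,\pm3\}$.

If $j=2^s$, then $k$ is double at $s$, empty at $s+1$, and single at $s+2,s+3$. So $s\equiv0$ or $3\pmod4$. For $s\equiv0$ we have $\sv{k}=\pm12$, so $k$ does not contain $l$. The values $s=3,7$ give opposite bits at position $2$, so exactly one of them occurs.

The count is therefore one, and $f$ is not negabent by Corollary \ref{cor_poly}. \done

\medskip
For $\theta\leq2^{-b}$, we need the coefficients of a Laurent polynomial. Put $G=\alpha X+\bar\alpha X^{-1}$ and
$$(1+G)^{2^b-1}=\prod_{p=0}^{b-1}(1+G^{2^p})=\sum_tC_tX^t,$$
and let $C_t=0$ if $t$ is not an integer. Then $C_t$ is the sum of $\alpha^j$ over all $j$ with $\sv{j}=t$ which are nowhere double and are empty at $b,\ldots,m-1$.

\begin{lemma}\label{lem_boundary}
If $b\geq2$ and $\theta=2^{-b}$, then $f$ is not negabent.
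\end{lemma}
{\bf Proof. }Here $\kappa=1$ and $m=2b$. With $Q=2^b$, we have $d\equiv Q\pmod{Q^2+1}$.

We claim that for every solution and every $p$, at least one of the positions $p$ and $p+b$ is loaded. Suppose not. After a cyclic shift of $k$ and $j$, we may take $p=0$. Separating the two halves of the positions, write $\sv{k}=u_0+Qu_1$ and $\sv{j}=v_0+Qv_1$. By (\ref{eq_carry}), for $s=0,1$ the number $u_s$ is odd, $v_s$ is even, and $|u_s|+|v_s|\leq Q-1$. Hence $U=u_0-v_1$ and $V=u_1+v_0$ are odd, and
$$|U|+|V|\leq2Q-2,\qquad U+QV\equiv0\pmod{Q^2+1}.$$
The number $U+QV$ is odd and has absolute value less than $2Q^2$. Changing both signs if necessary, we get $U+QV=Q^2+1$. So $U=1+tQ$ and $V=Q-t$ with $t$ odd. This gives $|U|+|V|\geq2Q$, and the claim follows.

Since $a\leq b$, we conclude that $a=b$. Moreover, a minimal solution has exactly $b$ loaded positions, each of load one.

Choose one bit at each of the positions $b,\ldots,m-2$. Let $\Phi$ be the product of the corresponding variables and $y_{m-1}+y_{n-1}$. Its degree is $b=m-a$. Let $(k,j)$ be minimal with $\Phi(k)=1$. Then $k_{m-1}=1$. By (\ref{eq_carry}), the load of $m-1$ is even, hence zero, and $\gamma_0=0$. Going down from $m-2$ to $b$, we see from (\ref{eq_carry}) that $k$ is single and the load is zero at all these positions. So the positions $0,\ldots,b-1$ have load one, $k_p=2\gamma_{p+1}$ there, and $j_0=1$.

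It follows that $\sv{j}$ and $\sv{k}/Q$ are odd integers of absolute value less than $Q$. The congruence modulo $Q^2+1$ forces $\sv{k}=-Q\sv{j}$. Conversely, each $j$ counted by some $C_t$ with $t$ odd belongs to exactly one minimal solution of this shape.

The chosen bits leave two possible values $t$ and $t-Q$ for $\sv{j}$, and every odd $t$ with $0<t<Q$ arises from some choice. If $f$ is negabent, Corollary \ref{cor_poly} gives $C_t=C_{t-Q}$ for all these $t$. Hence
$$\sum_{t\ \mathrm{odd}}C_tX^t=G(1+G)^{Q-2}$$
is divisible by $X^Q+1=(X+1)^Q$. But $G$ and $1+G$ have no common root, the roots of $G$ have multiplicity two, and the roots of $1+G$ are simple. So the multiplicity of $X=1$ is at most $\max(2,Q-2)<Q$, a contradiction. \done

\medskip
When $\theta<2^{-b}$, we apply Theorem \ref{thm_key} directly.

\begin{lemma}\label{lem_eqs}
Suppose that $f$ is negabent, $c\leq2b-2$, and $\theta<2^{-b}$. Put $\eta=2^{c-b}-\kappa$ and $P=2^{c-b+1}=2\eta+2\kappa$, and define $\beta\in\F_{2^n}$ by $\beta^{2^{b-1}}=\alpha$. Then:

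1) $C_{\nu/\kappa}=0$ for every odd $\nu$ with $0<\nu<P-1$;

2) $C_{(P-1)/\kappa}=\bar\beta$;

3) $C_{(P+1)/\kappa}=\beta$ if $\eta>1$;

4) $C_5=\beta+\bar\alpha^2\bar\beta^2$ if $\eta=\kappa=1$.
\end{lemma}
{\bf Proof. }The assumptions give $c>b\geq3$, $\eta\geq1$, $\kappa<2^{b-2}$ and $P\leq2^{b-1}$. Fix an odd $\nu$ with $0<\nu\leq P+1$. Let $l$ be empty at $0,\ldots,b-1$ and single at $b,\ldots,m-1$, with $\sv{l}=-2^b\nu$. We will show that all pairs in $\mathcal{P}_l$ have cost at least $2b$, and then list the pairs of cost $2b$. Since $2b+2\wt(l)=n$, Theorem \ref{thm_key} will give the result.

Let $(k,j)\in\mathcal{P}_l$ have cost at most $2b$. We number the positions by $-c\leq p<b$. Since $k+j\equiv2^b-1\pmod{q-1}$, Lemma \ref{lem_carry} gives carries with
\begin{equation}\label{eq_local}
k_p+j_p+\gamma_p=\begin{cases}2\gamma_{p+1},&-c\leq p<0,\\ 1+2\gamma_{p+1},&0\leq p<b.\end{cases}
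\end{equation}
We again call $j_p+\gamma_p$ the load of $p$. The total load is the cost minus $b$, so it is at most $b$.

A one or a carry at a position $p<0$ produces a carry at each of $p+1,\ldots,0$. As $c>b$, it follows that $\gamma_{-c}=\gamma_b=0$. Multiplying (\ref{eq_local}) by $2^p$ and summing, we get
\begin{equation}\label{eq_sum}
\sum_{-c\leq p<t}(k_p+j_p)2^p=2^t-1\qquad\mbox{whenever }0\leq t\leq b\mbox{ and }\gamma_t=0.
\end{equation}

For $-c\leq p<b$, give the bits $p$ and $p+m$ (modulo $n$) the values $2^p$ and $-2^p$. Let $\tilde k,\tilde j\in2^{-c}\Z$ be the resulting values of $k$ and $j$. They are congruent to $k$ and $j$ modulo $q+1$ in $\Z[1/2]$. Hence
\begin{equation}\label{eq_x}
\tilde k+2^b(\kappa\tilde j-\nu)=(q+1)x\qquad\mbox{for some }x\in2^{-c}\Z.
\end{equation}
By (\ref{eq_sum}), $|\tilde k|+|\tilde j|\leq2^b-1$. Since $\nu\leq2^b$ and $\kappa+1\leq2^{c-b}$, we have
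$$(q+1)|x|\leq2^b\big(\kappa(2^b-1)+\nu\big)\leq q.$$
Thus $|x|<1$.

Let $L\geq0$ be the least integer such that $j$ is empty at all positions below $-L$. If $L\geq1$, then $-L,\ldots,0$ are loaded. So $L\leq b-1$ in any case. Since $\tilde j\in2^{-L}\Z$ and $qx\in2^b\Z$, (\ref{eq_x}) gives
\begin{equation}\label{eq_kx}
\tilde k-x\in2^{b-L}\Z.
\end{equation}

Suppose that a position $p$ with $0\leq p<b-L$ is not loaded. Then $k_p=1$. By (\ref{eq_sum}), the positions below $p$ contribute at most $2^p-1$ to $\tilde k$ in absolute value. So $\tilde k$ has distance at least $1$ from $2^{p+1}\Z$, contrary to (\ref{eq_kx}).

Hence the $b$ positions $-L,\ldots,b-L-1$ are all loaded. Each of them has load one, all other loads vanish, and the cost is exactly $2b$. This proves the lower bound. We now list the pairs.

(1) $L=0$. By (\ref{eq_local}), $k_p=2\gamma_{p+1}$ for all $p$. So $\tilde k=0$, $x=0$, and $\kappa\tilde j=\nu$. Conversely, each $j$ counted by $C_{\nu/\kappa}$ gives exactly one pair, in which $k$ is double at $p-1$ whenever $0<p<b$ and $j_p=0$. These pairs contribute $C_{\nu/\kappa}$.

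(2) $L\geq1$. Here $j_{-L}=1$, and $j$ is empty at $-L+1,\ldots,0$. Thus
$$\tilde j=\varepsilon2^{-L}+\sum_{0<p<b-L}\varepsilon_p2^p,\qquad\varepsilon=\pm1,\quad\varepsilon_p\in\{0,\pm1\}.$$
By (\ref{eq_local}), $k$ is single at $-L,\ldots,-1$ and at $b-L,\ldots,b-1$. At every other position, $k_p=2\gamma_{p+1}$ is determined by $j$. So $\tilde k=-2^{-L}u+2^{b-L}v$, where $u$ and $v$ are odd integers of absolute value less than $2^L$. By (\ref{eq_kx}), $x=-2^{-L}u$, and (\ref{eq_x}) becomes
\begin{equation}\label{eq_nu}
\nu=2^{c-L}u+\kappa\tilde j+2^{-L}v.
\end{equation}
Conversely, every choice of $\varepsilon,\varepsilon_p,u,v$ satisfying (\ref{eq_nu}) gives exactly one pair of cost $2b$.

From $|\tilde j|\leq2^{b-L}-2+2^{-L}$ and $\kappa<2^{b-2}$, we obtain
$$\kappa|\tilde j|<2^{c-L}-\Delta,\qquad\Delta=(\eta-\tfrac14)2^{b-L}+2\kappa.$$
If $u\leq-1$, then (\ref{eq_nu}) gives $\nu<0$. If $u\geq3$, it gives $\nu>2^{c-L+1}\geq2P$. Hence $u=1$ and $\nu>\Delta-1$.

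If $L\leq b-3$, then $\Delta-1\geq8\eta+2\kappa-3\geq P+3$, which is impossible.

If $L=b-2$, then $\Delta-1=P+2\eta-2$, so $\eta=1$ and $\nu=P+1$. We need this case only for $\kappa=1$. Then (\ref{eq_nu}) reads $5=8+2\varepsilon_1+2^{-L}(\varepsilon+v)$. Its only solution is $\varepsilon=\varepsilon_1=-1$ and $v=1-2^L$. This pair contributes $\bar\alpha^2\bar\beta^2$.

If $L=b-1$, then (\ref{eq_nu}) reads $\nu=P+2^{-L}(\varepsilon\kappa+v)$. Since $\nu$ is odd, the only solutions are $\nu=P+\varepsilon$ and $v=\varepsilon(2^L-\kappa)$. They contribute $\beta$ for $\nu=P+1$, and $\bar\beta$ for $\nu=P-1$.

By Theorem \ref{thm_key}, the contributions for each $\nu$ add up to zero. This gives the four statements. \done

\begin{lemma}\label{lem_small}
If $c\leq2b-2$ and $\theta<2^{-b}$, then $f$ is not negabent.
\end{lemma}
{\bf Proof. }Assume that $f$ is negabent, and use the notation of Lemma \ref{lem_eqs}.

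1) $\kappa>1$. Since $\bar\beta\neq0$, Lemma \ref{lem_eqs}.2) shows that $\kappa$ divides $P-1=2\kappa+2\eta-1$. Hence $\eta>1$. Now Lemma \ref{lem_eqs}.3) shows that $\kappa$ divides $P+1$ as well. This is impossible, because $\kappa$ is odd.

2) $\kappa=1$. We have $C_0=1$, and $C_1=0$ by Lemma \ref{lem_eqs}.1). The identity $(1+G)\sum C_tX^t=1+G^{2^b}$ gives
$$\alpha C_{t-1}+C_t+\bar\alpha C_{t+1}=0,\qquad 0<t<2^b.$$
Therefore
$$C_2=\frac{\alpha}{\bar\alpha},\qquad C_3=\frac{\alpha}{\bar\alpha^2},\qquad C_4=\frac{\alpha^2}{\bar\alpha^2}+\frac{\alpha}{\bar\alpha^3},\qquad C_5=\frac{\alpha}{\bar\alpha^4}.$$
Since $C_3\neq0$, Lemma \ref{lem_eqs}.1) forces $P=4$. So $\eta=1$, $m=2b+1$, and
$$\alpha\bar\alpha^{-2}=\bar\beta,\qquad\alpha\bar\alpha^{-4}=\beta+\bar\alpha^2\bar\beta^2.$$
Taking norms in the first equation gives $(\beta\bar\beta)^{2^{b-1}+1}=1$. As $m$ is odd, $2^{b-1}+1$ is coprime to $q-1$. Hence $\beta\bar\beta=\alpha\bar\alpha=1$ and $\beta=\alpha^{-3}$.

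The second equation becomes $\alpha^8+\alpha^7+1=0$, and its conjugate is $\alpha^8+\alpha+1=0$. Adding them gives $\alpha^6=1$, so $\alpha^3=1$ and $\beta=1$. Then $\alpha=1$, which does not satisfy $\alpha^8+\alpha+1=0$. \done

\begin{theorem}\label{thm_main}
Conjecture \ref{conj} is true. That is, let $n=2m$ with $m\geq2$, let $\alpha\in\F_{2^n}^*$, and let $d=r(2^m-1)+1$ with $2\leq r\leq2^{m-1}+1$. Then $Tr_1^n(\alpha x^d)$ is negabent if and only if one of the following holds:

1) $r=2^{m-1}+1$ and $\alpha+\alpha^{2^m}\neq1$;

2) $m$ is odd, $r=2^{m-2}+1$, and $\alpha=1$.
\end{theorem}
{\bf Proof. }Theorem \ref{thm_known} settles $r=2^{m-1}+1$, and also $c=1$ with $m$ odd. Lemma \ref{lem_short} excludes $c=1$ with $m$ even, and $2\leq c<b$. Lemmas \ref{lem_large}, \ref{lem_boundary} and \ref{lem_small} exclude $b\leq c\leq2b-2$. Finally, if $c\geq2b-1$, then $3a\leq3b\leq m+1$ by Lemma \ref{lem_arcs}, and Theorem \ref{thm_bound} excludes this case. \done

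\begin{corollary}
Under the assumptions of Theorem \ref{thm_main}, $Tr_1^n(\alpha x^d)$ is both bent and negabent if and only if $r=2^{m-1}+1$ and $\alpha+\alpha^{2^m}\notin\F_2$.
\end{corollary}
{\bf Proof. }In the first class, the function is $Tr_1^m((\alpha+\bar\alpha)^2x^{q+1})$, which is bent exactly when $\alpha+\bar\alpha\neq0$. In the second class, it is $Tr_1^n(x^{q+3})$. This function is balanced because $\gcd(q+3,N)=1$, so it is not bent. \done

%===========================================================================
\section{Conclusion}\label{sec_con}

We have proved the conjecture made by Wu {\em et al.} in 2016. Apart from linear functions, the negabent monomials over $\F_{2^{2m}}$ with a Niho exponent are exactly the quadratic functions of Sarkar and the cubic functions of Zhou and Qu. In particular, their algebraic degree is at most three. Theorem \ref{thm_key} and Corollary \ref{cor_poly} hold for every exponent, so they may also help with Sarkar's question for exponents which are not of Niho type.

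%===========================================================================
\end{document}
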